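\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{Nonautomatic odd parts for powers of the Thue--Morse series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coefficients $t_m(n)$ of the $m$th power of the Thue--Morse series after their factors of $2$ have been removed.
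Shen conjectured that, for every $m$, these odd parts form a $2$-automatic sequence modulo every power of $2$.
We disprove the conjecture: it fails modulo $4$ for $m = 17$, and for a set of exponents $m$ of positive lower density.
For the same exponents, the $2$-adic valuation of $t_m(n)$ is not $2$-regular.
The proof writes the Cartier operator in terms of Chebyshev polynomials and locates a $2$-adic zero of the dominant part of a linear recurrence.
We also show that, for every $m$, the conjecture holds after discarding residue classes of arbitrarily small total density.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The \emph{Thue--Morse series} is the product $T(x) = \prod_{k \geq 0} (1 - x^{2^k})$.
Its $n$th coefficient is $1$ or $-1$ according to the parity of the number of $1$s in the binary representation of $n$.
For $m \geq 1$, write
\[
	T(x)^m = \sum_{n \geq 0} t_m(n) x^n,
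\]
and put $t_m(n) = 0$ for $n < 0$.
Let $\Z_2$ be the ring of $2$-adic integers and $\nu$ the $2$-adic valuation.
The \emph{odd part} of a nonzero $a \in \Z_2$ is $\odd(a) = a/2^{\nu(a)}$, and we set $\odd(0) = 0$.

Gawron, Miska, and Ulas~\cite{GMU} investigated the arithmetic of $t_m(n)$.
They determined $\nu(t_m(n))$ when $m$ is a power of $2$ and when $m = 3$.
For $m = 2^e + 1$ with $e \geq 2$, they conjectured that $\nu(t_m(2^e n + i))$, where $0 \leq i < 2^e$, is a strictly increasing function of $\nu(n+1)$.
Shen~\cite{Shen} recently continued the study of the valuations, considered the odd parts as well, and proposed the following.

\begin{conjecture}[Shen {\cite[Conjecture~6.1]{Shen}}]\label{Shen conjecture}
For all $m \geq 1$ and $s \geq 1$, the sequence $(\odd(t_m(n)) \bmod 2^s)_{n \geq 0}$ is $2$-automatic.
\end{conjecture}

For each fixed $\alpha$, the sequence $(t_m(n) \bmod 2^\alpha)_{n \geq 0}$ is $2$-automatic.
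As Shen points out, this does not settle the conjecture, because one needs $t_m(n)$ modulo $2^{\nu(t_m(n)) + s}$ and the valuations are unbounded.
Shen also shows that the analogous statement fails for general automatic coefficient sequences~\cite[Appendix~A]{Shen}, so the conjecture rests on the product structure of $T(x)$.

We show that Conjecture~\ref{Shen conjecture} is false.
Call an integer $m$ \emph{admissible} if
\begin{equation}\label{admissible}
	m \equiv 17 \pmod{256}
	\qquad \text{and} \qquad
	2^L < m \leq 2^L + 2^{L-4} \text{ for some integer } L \geq 4.
\end{equation}
The admissible integers are $17, 529, 1041, 2065, \dots$.
For $L \geq 12$ there are $2^{L-12}$ of them between $2^L$ and $2^{L+1}$, so they have positive lower density.

\begin{theorem}\label{main}
Let $m$ be admissible, and let $s \geq 2$.
Then $(\odd(t_m(n)) \bmod 2^s)_{n \geq 0}$ is not $2$-automatic.
\end{theorem}

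The obstruction lies on a sparse set of indices.
For $m = 17$ we find a number $\kappa \in \Z_2$ such that the odd part of $t_{17}(2^{6j+2} - 8)$ is governed by the odd part of $j - \kappa$.
A finite automaton reading $2^{6j+2} - 8$ can only keep track of $j$ modulo a fixed integer, and this does not determine $\odd(j - \kappa) \bmod 4$.

The proof draws on several established techniques.
We replace the Cartier operators by linear maps on a module of polynomials, as Denef and Lipshitz~\cite{DL} and Rowland and Yassawi~\cite{RY} do for rational functions.
We rescale a basis to separate eigenvalues of different $2$-adic sizes, in the manner of Dwork~\cite{Dwork}, and we interpolate a linear recurrence by Skolem's method.
The influence of $p$-adic zeros on sequences of valuations is well known.
Shu and Yao~\cite{SY} related such zeros to $p$-regularity, and Bilu, Luca, Nieuwveld, Ouaknine, and Worrell~\cite{BLNOW} used them to refute a conjecture on Tribonacci numbers.
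Here the zero is in the number of digits of the index, and the main task is to prove that it exists.

In Section~\ref{classes} we show that the conjecture holds for every $m$ away from residue classes of arbitrarily small total density.
In Section~\ref{Chebyshev} we compute the Cartier operator explicitly and, for admissible $m$, approximate a subsequence of $t_m$ by a recurrence of order $2$.
In Section~\ref{counterexamples} we deduce Theorem~\ref{main}, along with two results on valuations.
We do not classify the exponents for which the conjecture holds, and we do not know whether $17$ is the smallest counterexample.

\subsection{Automatic sequences and the Cartier operators}

We use the following standard notions; see~\cite{AS} for details.

\begin{definition}
A sequence $(a_n)_{n \geq 0}$ with values in a finite set is \emph{$2$-automatic} if some finite automaton outputs $a_n$ after reading the binary digits of $n$, least significant digit first.
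\end{definition}

Equivalently, there are only finitely many distinct subsequences $(a_{2^e n + r})_{n \geq 0}$ with $e \geq 0$ and $0 \leq r < 2^e$~\cite[Theorem~6.6.2]{AS}.
To rule out automaticity we use the usual pumping argument.

\begin{lemma}\label{pumping}
Let $L \geq 1$, and let $n_j = 2^{L-1}(2^{6j-1} - 1)$ for $j \geq 1$.
If $(a_n)_{n \geq 0}$ is $2$-automatic, then $(a_{n_j})_{j \geq 1}$ is eventually periodic.
\end{lemma}

\begin{proof}
In the order of reading, $n_j$ consists of $L - 1$ zeros followed by $6j - 1$ ones.
The state reached on $n_{j+1}$ is obtained from the state reached on $n_j$ by reading $111111$.
These states therefore form an orbit of a map from a finite set to itself.
\end{proof}

\begin{definition}
For $d \in \{0,1\}$, the \emph{Cartier operator} $\Lambda_d$ sends $\sum_{n \geq 0} a_n x^n$ to $\sum_{n \geq 0} a_{2n+d} x^n$.
\end{definition}

For all power series $f$ and $g$ over $\Q$ we have
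\begin{equation}\label{Cartier}
	\Lambda_d\big(f(x) g(x^2)\big) = \Lambda_d(f) \, g
	\qquad \text{and} \qquad
	(\Lambda_0 f)(x^2) = \frac{f(x) + f(-x)}{2}.
\end{equation}
These operators interact well with $T$ because $T(x) = (1-x) T(x^2)$.

\section{Odd parts on residue classes}\label{classes}

We begin with the part of Conjecture~\ref{Shen conjecture} that is true for every exponent.
It explains why a counterexample has to be sought on a thin set.

\begin{theorem}\label{density}
Let $m \geq 1$ and $i \geq 1$, and choose $c \geq 1$ with $2^c \geq m$.
On all but at most $(2^c - 1)^i$ of the residue classes modulo $2^{ci}$, the valuation $\nu(t_m(n))$ is finite and constant.
For each $s \geq 1$, the sequence $(\odd(t_m(n)) \bmod 2^s)_{n \geq 0}$ agrees with a $2$-automatic sequence outside the exceptional classes.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the set of polynomials in $\Z[x]$ of degree less than $m$.
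The map $\mu_d(P) = \Lambda_d((1-x)^m P)$ sends $\mathcal P$ to itself, and \eqref{Cartier} gives
\[
	\Lambda_d(P \, T^m) = \mu_d(P) \, T^m.
\]
Hence each subsequence $(t_m(2^e n + r))_{n \geq 0}$ with $0 \leq r < 2^e$ has generating function $P\,T^m$ for some $P \in \mathcal P$.
Since $\mathcal P/2^\alpha \mathcal P$ is finite, $t_m$ is $2$-automatic modulo each $2^\alpha$.

If $\mu_d(P) = 0$, then $(1-x)^m P$ is an even or odd polynomial, so it is divisible by $(1+x)^m$.
For $P \in \mathcal P$ this forces $P = 0$.
Thus the polynomial attached to each subsequence is nonzero.
Write it as $2^v P_0$, where $P_0 \not\equiv 0 \pmod 2$.
Since $T \equiv 1/(1-x) \pmod 2$,
\[
	P_0 \, T^m \equiv \frac{P_0 \cdot (1-x)^{2^c - m}}{1 - x^{2^c}} \pmod 2.
\]
The numerator is nonzero modulo $2$ and has degree less than $2^c$.
So the coefficients of $P_0 T^m$ are odd along some residue class modulo $2^c$.
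In other words, every class modulo $2^e$ contains a class modulo $2^{e+c}$ on which $\nu(t_m(n))$ is finite and constant.
The first assertion follows by induction on $i$.

On a class where the valuation is $v$, the residue of $t_m(n)$ modulo $2^{v+s}$ determines $\odd(t_m(n)) \bmod 2^s$.
There are finitely many classes, so the second assertion follows.
\end{proof}

The exceptional classes have total density at most $(1 - 2^{-c})^i$, which tends to $0$ as $i$ grows.

\section{Iterating the Cartier operator using Chebyshev polynomials}\label{Chebyshev}

\subsection{A change of variables}

To study $t_m(2^k - i)$ as a function of $k$, we must iterate $\Lambda_0$.
This is easiest in terms of the power series
\[
	y = \frac{1+x}{1-x}
	\qquad \text{and} \qquad
	u = \frac{x}{(1-x)^2}.
\]
They satisfy $y^2 = 1 + 4u$, so the elements $u^j$ and $y u^j$ for $j \geq 0$ form a basis of $\Q[y]$.
Moreover,
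\begin{equation}\label{substitutions}
	y(-x) = y^{-1}, \qquad
	y(x^2) = \frac{y + y^{-1}}{2}, \qquad
	u(x^2) = \frac{(y - y^{-1})^2}{16} = \frac{u^2}{y^2}.
\end{equation}

For $m \in \Z$ and a power series $Q$, define
\[
	U_m(Q) = \Lambda_0(y^{-m} Q),
\]
and let $\ell(Q)$ be the coefficient of $x^1$ in $Q$.
Note that $\ell(u) = \ell(yu) = 1$ and that $\ell(u^j) = \ell(y u^j) = 0$ for $j \geq 2$.

\begin{lemma}\label{coefficient}
For $m \geq 1$, $i \geq 1$, and $k \geq 0$,
\[
	t_m(2^k - i) = \ell\left(U_m^k\left(\frac{x^i}{(1-x)^m}\right)\right).
\]
\end{lemma}

\begin{proof}
The series $S = (1-x) T$ satisfies $S(x) = y^{-1} S(x^2)$.
By \eqref{Cartier}, $\Lambda_0(Q S^m) = U_m(Q) S^m$ for every $Q$.
Taking $Q = x^i/(1-x)^m$ and iterating, we obtain
\[
	\sum_{n \geq 0} t_m(2^k n - i) x^n = U_m^k(Q) \, S^m.
\]
The left side has constant term $0$ and $S(0) = 1$, so the claim follows by comparing coefficients of $x$.
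\end{proof}

From \eqref{Cartier} and \eqref{substitutions} we get
\begin{equation}\label{shift}
	U_m(yQ) = U_{m-1}(Q)
	\qquad \text{and} \qquad
	U_m(u^{2j} Q) = u^j \, U_{m-2j}(Q).
\end{equation}
It therefore suffices to know $U_m(1)$ and $U_m(u)$.
For $n \in \Z$, let
\[
	A_n = \sum_{k \geq 0} \binom{n+k}{2k} (16u)^k
	\qquad \text{and} \qquad
	B_n = \sum_{k \geq 0} \binom{n+k}{2k+1} (16u)^k.
\]
These are Chebyshev polynomials in $1 + 8u$.
The sums are finite also for negative $n$, since $A_{-n-1} = A_n$ and $B_{-n} = -B_n$.

\begin{proposition}\label{formulas}
Let $m = 2h+1$ and $j \geq 0$. Then
\begin{align*}
	U_m(u^{2j}) &= y u^j A_{h-j}, &
	U_m(y u^{2j}) &= \tfrac12 u^j (A_{h-j} + A_{h-j-1}), \\
	U_m(u^{2j+1}) &= -4 y u^{j+1} B_{h-j}, &
	U_m(y u^{2j+1}) &= -2 u^{j+1} (B_{h-j} + B_{h-j-1}).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{shift}, it is enough to show for all $n \in \Z$ that
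\begin{align*}
	U_{2n+1}(1) &= y A_n, & U_{2n}(1) &= \tfrac12 (A_n + A_{n-1}), \\
	U_{2n+1}(u) &= -4yu B_n, & U_{2n}(u) &= -2u (B_n + B_{n-1}).
\end{align*}
Since $y^2 + y^{-2} = 2 + 16 u(x^2)$, each left side satisfies the recurrence $f_{n+1} = (2 + 16u) f_n - f_{n-1}$.
By Pascal's rule, so does each right side.
For every integer $e$, equations \eqref{Cartier} and \eqref{substitutions} give
\[
	U_e(1)(x^2) = \frac{y^e + y^{-e}}{2},
	\qquad
	U_e(u)(x^2) = -\frac{(y - y^{-1})(y^{e-1} - y^{1-e})}{8}.
\]
Thus $U_e(1) = y, 1, y, 1 + 8u$ for $e = -1, 0, 1, 2$, and $U_e(u) = 2u, 0, -2u, -4yu$ for $e = 0, 1, 2, 3$.
This verifies each identity for two consecutive values of $n$.
\end{proof}

The coefficient of $u^k$ in each of $A_n$, $B_n$, and $\frac12(A_n + A_{n-1})$ is an integer multiple of $4^k$.
Proposition~\ref{formulas} therefore has the following consequence.

\begin{lemma}\label{divisibility}
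Let $m$ be odd and $j \geq 0$.
In $U_m(u^j)$ and in $U_m(y u^j)$, the coefficients of $u^n$ and $y u^n$ are $0$ if $2n < j$ and are integer multiples of $2^{2n-j}$ otherwise.
\end{lemma}

We will also use that $U_m(y^j) = U_{m-j}(1)$ is a polynomial in $y$ of degree $m - j$ for $0 \leq j \leq m$.
In particular, $U_m$ preserves the space of polynomials in $y$ of degree at most $m$.
This space contains $x^i/(1-x)^m$ for $0 \leq i \leq m$, because $x/(1-x) = (y-1)/2$ and $1/(1-x) = (y+1)/2$.

\subsection{The first iterates}

The second condition in \eqref{admissible} ensures that, after $L - 2$ steps, we reach a polynomial whose main terms do not depend on $m$.
For $d \in \Z$, let $\cF_d$ be the set of finite sums
\[
	\sum_{n \geq 1} (f_n + g_n y) u^n
	\qquad \text{with } f_n, g_n \in \Z \text{ and } \nu(f_n), \nu(g_n) \geq 2n - d.
\]
These are additive groups, and they increase with $d$.

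\begin{proposition}\label{first iterates}
Let $m = 2^L + r$, where $1 \leq r \leq 2^{L-4}$ and $r \equiv 1 \pmod 4$, and let $Q = x^{2^{L-1}}/(1-x)^m$.
Then
\[
	2 \, U_m^{L-2}(Q) = u^2 (1 + y + F) \qquad \text{for some } F \in \cF_{-2}.
\]
\end{proposition}

\begin{proof}
Let $z = 1/(1-x) = (1+y)/2$, so that $Q = u^{2^{L-1}} z^r$.
By \eqref{shift},
\begin{equation}\label{chain}
	2 \, U_m^{L-2}(Q) = u^2 \cdot U_{m-4} \, U_{m-8} \cdots U_{m - 2^{L-1}}(2 z^r).
\end{equation}
There are $L - 2$ operators on the right, and all their subscripts are congruent to $1$ modulo $4$.

Let $e \equiv 1 \pmod 4$ and $F \in \cF_d$.
By Lemma~\ref{divisibility}, the terms of $F$ with index $j \geq 1$ contribute integers of valuation at least
\[
	\max(0, 2j - d) + 2n - j
\]
to the coefficients of $U_e(F)$ with index $n$, and they contribute nothing to index $0$.
This bound is at least $2n - d/2$, and it is also at least $2n - d + 1$.
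Hence $U_e(F)$ lies in both $\cF_{\lfloor d/2 \rfloor}$ and $\cF_{d-1}$.

Next write $e = 2g + 1$, where $g$ is even. Then
\[
	U_e(1 + y) = y A_g + \tfrac12 (A_g + A_{g-1}) \in 1 + y + \cF_{-2}.
\]
Indeed, the coefficients of $u$ and $yu$ are $8g^2$ and $16\binom{g+1}{2}$, and the coefficients with index $n \geq 2$ have valuation at least $4n - 1 \geq 2n + 2$.
Therefore $U_e$ maps $1 + y + \cF_d$ into $1 + y + \cF_{d'}$, where
\[
	d' = \max\big(-2, \, \min(\lfloor d/2 \rfloor, \, d - 1)\big).
\]

If $r = 1$, then $2z^r = 1 + y \in 1 + y + \cF_{-2}$, and we are done.
Otherwise $r < 2^{L-4}$, since $r$ is odd.
Induction using $z^2 = z + u$ shows that $2z^r - 1 - y$ is an integer combination of $u^n$ and $y u^n$ with $1 \leq n \leq r/2$, so it lies in $\cF_r$.
The first $L - 4$ operators applied in \eqref{chain} take us into $1 + y + \cF_0$, and the remaining two take us into $1 + y + \cF_{-2}$.
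\end{proof}

\subsection{The operator modulo $16$}

For the rest of this section, $m = 2h + 1$ is admissible and $L$ is as in \eqref{admissible}.
Thus $h \equiv 8 \pmod{128}$.
We rescale the basis by setting
\begin{align*}
	p_1 &= u, & p_2 &= 2^5 u^2, & p_3 &= 2^6 u^3, & p_j &= 2^{2j} u^j && (4 \leq j \leq h), \\
	q_1 &= 2^2 y u, & q_2 &= 2^5 y u^2, & q_3 &= 2^7 y u^3, & q_j &= 2^{2j} y u^j && (4 \leq j \leq h).
\end{align*}
Let $\cE$ and $\cO$ be the free $\Z_2$-modules with bases $p_1, \dots, p_h$ and $q_1, \dots, q_h$, respectively, and let $V = U_m/8$.

\begin{proposition}\label{mod 16}
We have $V\cE \subseteq \cO$ and $V\cO \subseteq \cE$.
Modulo $16(\cE \oplus \cO)$,
\begin{align*}
	V p_1 &\equiv -q_1 - 5q_2 + 4q_3, & V q_1 &\equiv p_1 - 6p_2 + 8p_3, \\
	V p_2 &\equiv q_1 + 8q_2, & V q_2 &\equiv 4p_1 + p_2, \\
	V p_3 &\equiv -7q_2, & V q_3 &\equiv 3p_2 + 8p_3.
\end{align*}
For all $j$ and all $n \geq 4$, the coefficients of $q_n$ in $Vp_j$ and of $p_n$ in $Vq_j$ are even.
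\end{proposition}

\begin{proof}
Since $U_m$ preserves the polynomials in $y$ of degree at most $2h + 1$, no index greater than $h$ occurs in any image.
Proposition~\ref{formulas} gives
\begin{align*}
	V p_1 &= -\tfrac12 yu B_h \\
		&= -\tfrac{h}{8} q_1 - \tfrac14 \tbinom{h+1}{3} q_2 - \tbinom{h+2}{5} q_3 - 8\tbinom{h+3}{7} q_4 - \cdots, \\
	V p_2 &= 4 yu A_{h-1} \\
		&= q_1 + 2\tbinom{h}{2} q_2 + 8\tbinom{h+1}{4} q_3 + \cdots, \\
	V p_3 &= -32 yu^2 B_{h-1} \\
		&= -(h-1) q_2 - 4\tbinom{h}{3} q_3 - \cdots, \displaybreak[0] \\
	V q_1 &= -u (B_h + B_{h-1}) \\
		&= -(2h-1) p_1 - \tfrac12\left(\tbinom{h+1}{3} + \tbinom{h}{3}\right) p_2 - 4\left(\tbinom{h+2}{5} + \tbinom{h+1}{5}\right) p_3 - \cdots, \\
	V q_2 &= 2u (A_{h-1} + A_{h-2}) \\
		&= 4p_1 + (h-1)^2 p_2 + 8\left(\tbinom{h+1}{4} + \tbinom{h}{4}\right) p_3 + \cdots, \\
	V q_3 &= -32 u^2 (B_{h-1} + B_{h-2}) \\
		&= -(2h-3) p_2 - 8\left(\tbinom{h}{3} + \tbinom{h-1}{3}\right) p_3 - \cdots.
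\end{align*}
The omitted terms have index $n \geq 5$ in the first expansion and $n \geq 4$ in the others.
Their coefficients are integer multiples of
\[
	2^{2n-5}, \quad 2^{2n-2}, \quad 2^{2n-3}, \quad 2^{2n-4}, \quad 2^{2n-3}, \quad 2^{2n-3},
\]
respectively, so all of them are divisible by $16$.

Since $128$ divides $h - 8$, we have $\nu\big(\binom{h-8}{i}\big) \geq 7 - \nu(i)$ for $i \geq 1$.
By Vandermonde's identity, $\binom{h+c}{k}$ and $\binom{8+c}{k}$ are congruent modulo $64$ for $k \leq 3$ and modulo $32$ for $k \leq 7$.
Also $h/8 \equiv 1 \pmod{16}$.
Hence we may evaluate the displayed coefficients at $h = 8$, which gives
\begin{align*}
	V p_1 &\equiv -q_1 - 21q_2 - 252q_3 - 2640q_4, & V q_1 &\equiv -15p_1 - 70p_2 - 1512p_3, \\
	V p_2 &\equiv q_1 + 56q_2 + 1008q_3, & V q_2 &\equiv 4p_1 + 49p_2 + 1568p_3, \\
	V p_3 &\equiv -7q_2 - 224q_3, & V q_3 &\equiv -13p_2 - 728p_3.
\end{align*}
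These reduce to the stated congruences.

Now let $j \geq 4$.
By Lemma~\ref{divisibility}, the coefficients of $yu^n$ in $Vp_j$ and of $u^n$ in $Vq_j$ are divisible by $2^{2j-3} \cdot 2^{2n-j}$, and hence by $2^{2n+1}$.
The scaling factors in $p_n$ and $q_n$ divide $2^{2n+1}$ for all $n$, and they equal $2^{2n}$ for $n \geq 4$.
This proves the remaining assertions.
\end{proof}

It follows that $V^2$ has exactly two unit eigenvalues on $\cE$.
They control the coefficients we are interested in.

\begin{theorem}\label{dominant part}
For $k \geq 0$, let
\[
	c_k = 64^{1-k} \, t_m\big(2^{L-2+2k} - 2^{L-1}\big).
\]
There exist $a, b \in \Z_2$ and a sequence $(w_k)_{k \geq 0}$ in $\Z_2$ such that
\begin{itemize}
\item $c_k - w_k \to 0$ in $\Z_2$,
\item $w_{k+2} = a w_{k+1} - b w_k$ for all $k \geq 0$,
\item $a \equiv 13$ and $b \equiv 1 \pmod{16}$,
\item $w_0 \equiv 0 \pmod 8$ and $w_1$ is odd.
\end{itemize}
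Moreover, $c_{3j+1}$ is odd for all $j \geq 0$.
\end{theorem}

\begin{proof}
Let $M = V^2$, and let $\xi = 64 \, U_m^{L-2}(Q)$ with $Q$ as in Proposition~\ref{first iterates}.
By Lemma~\ref{coefficient}, $c_k = \ell(M^k \xi)$.
The polynomial $\xi = 32u^2(1 + y + F)$ has degree at most $m$ in $y$, and its coefficients of $u^j$ and $yu^j$ are divisible by $2^{2j+3}$ for $j \geq 3$.
Therefore
\begin{equation}\label{initial vector}
	\xi \in p_2 + q_2 + 8\cE + 4\cO.
\end{equation}

By Proposition~\ref{mod 16}, the span of $p_1, p_2, p_3$ in $\cE/16\cE$ is stable under $M$.
On this span $M$ has the matrix
\begin{equation}\label{matrix}
	\begin{bmatrix}
		11 & 1 & 4 \\
		13 & 2 & 9 \\
		8 & 8 & 0
	\end{bmatrix},
\end{equation}
whose columns are the images of $p_1, p_2, p_3$.
Its trace is $13$, its principal $2 \times 2$ minors are $9, -32, -72$, and its determinant is $-368$.
So its characteristic polynomial modulo $16$ is $X(X^2 - 13X + 1)$.
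On the quotient by this span, $M$ is $0$ modulo $2$.
The characteristic polynomial $\chi$ of $M$ on $\cE$ therefore satisfies
\[
	\chi(X) \equiv (X^2 - 13X + 1) \, g(X) \pmod{16}
\]
for some monic $g \equiv X^{h-2} \pmod 2$.
The two factors are coprime modulo $2$.
By Hensel's lemma, $\chi(X) = (X^2 - aX + b) \chi_0(X)$ over $\Z_2$, where $a \equiv 13$ and $b \equiv 1 \pmod{16}$ and $\chi_0 \equiv X^{h-2} \pmod 2$.

The restrictions of $M$ to $\cE$ and to $\cO$ are the two products of the same pair of square matrices, so they have the same characteristic polynomial.
Hence $\chi(M) = 0$ on $\cE \oplus \cO$.
Since the two factors of $\chi$ generate the unit ideal of $\Z_2[X]$, we can write $\xi = \xi_1 + \xi_0$ in $\cE \oplus \cO$ with
\[
	(M^2 - aM + b)\xi_1 = 0 \qquad \text{and} \qquad \chi_0(M)\xi_0 = 0.
\]
From $\chi_0 \equiv X^{h-2} \pmod 2$ we get $M^k \xi_0 \to 0$.
The sequence $w_k = \ell(M^k \xi_1)$ thus has the first two properties.

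It remains to find its initial values.
By \eqref{matrix}, $M$ acts on the span of $p_1, p_2$ in $\cE/8\cE$ by $\left[\begin{smallmatrix} 3 & 1 \\ 5 & 2 \end{smallmatrix}\right]$, whose cube is $3$ times the identity modulo $8$.
In $\cO/2\cO$ we have $Mq_2 = q_1$ and $Mq_1 = q_1 + q_2$, so $M^3 q_2 = q_2$.
Now $\ell(\cE) \subseteq \Z_2$ and $\ell(\cO) \subseteq 4\Z_2$, so \eqref{initial vector} gives
\[
	c_{3j} \equiv 3^j \ell(p_2) + \ell(q_2) = 0 \pmod 8,
	\qquad
	c_{3j+1} \equiv \ell(Mp_2) \equiv 1 \pmod 2.
\]
The same congruences hold for $w_{3j}$ and $w_{3j+1}$ when $j$ is large.
Finally,
\[
	w_{k+3} = (a^2 - b) w_{k+1} - ab \, w_k \equiv -ab \, w_k \pmod 8
\]
and $ab$ is odd, so they hold for $j = 0$ as well.
\end{proof}

\begin{example}
The congruences in the proof give $c_1 \equiv 1 + 4 = 5$ and $c_2 \equiv 5 + 4 \equiv 1 \pmod 8$.
For $m = 17$ these values can be checked directly from $T(x)^{17} = (1-x)^{17} T(x^2)^{17}$, which yields $t_{17}(8) \equiv 117$ and $t_{17}(56) \equiv 64 \pmod{512}$.
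\end{example}

\section{Counterexamples}\label{counterexamples}

Throughout this section, $m$ is admissible, $L$ is as in \eqref{admissible}, and $n_j = 2^{L-1}(2^{6j-1} - 1)$.
In the notation of Theorem~\ref{dominant part},
\begin{equation}\label{subsequence}
	t_m(n_j) = 2^{18j - 6} c_{3j}.
\end{equation}

\subsection{A $2$-adic zero}

We interpolate the sequence $(w_{3j})_{j \geq 0}$ and show that the interpolating function has a simple zero.

\begin{theorem}\label{zero}
There exist $\kappa \in \Z_2$ and an odd integer $\varepsilon$ with the following property.
For each $R \geq 1$ and all sufficiently large integers $j$ with $\nu(j - \kappa) = R$,
\[
	\nu(t_m(n_j)) = 18j - 3 + R
	\qquad \text{and} \qquad
	\odd(t_m(n_j)) \equiv \varepsilon \odd(j - \kappa) \pmod 8.
\]
\end{theorem}

\begin{proof}
Let $a$, $b$, and $w_k$ be as in Theorem~\ref{dominant part}.
Since $a^2 - b \equiv 8 \pmod{16}$, both $\gamma = -ab$ and $\eta = (a^2 - b)/(8\gamma)$ are units of $\Z_2$.
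We have $w_{k+3} = \gamma (w_k + 8\eta \, w_{k+1})$, and iterating this relation gives
\[
	w_{3j} = \gamma^j \sum_{i \geq 0} \binom{j}{i} (8\eta)^i w_i = 8 \gamma^j \Phi(j),
\]
where
\[
	\Phi(X) = \frac{w_0}{8} + \eta w_1 X + \sum_{i \geq 2} \frac{8^{i-1}}{i!} \, \eta^i w_i \, X(X-1) \cdots (X - i + 1).
\]
Because $\nu(i!) \leq i - 1$, the $i$th summand lies in $4^{i-1}\Z_2[X]$.
Thus $\Phi$ is a power series over $\Z_2$ whose coefficients tend to $0$, and
\[
	\Phi(X) \equiv \frac{w_0}{8} + \eta w_1 X \pmod 4
\]
coefficientwise.
Since $\eta w_1$ is a unit, Hensel's lemma provides $\kappa \in \Z_2$ with $\Phi(\kappa) = 0$.

Write $\Phi(X) = (X - \kappa)\Psi(X)$.
Then $\Psi \equiv \eta w_1 \pmod 4$ coefficientwise, so $\Psi(j)$ is a unit whose residue modulo $8$ depends only on the parity of $j$.
The same is true of $\gamma^j$.
Let $\varepsilon$ be the residue of $\gamma^j \Psi(j)$ modulo $8$ for $j \equiv \kappa \pmod 2$.
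If $\nu(j - \kappa) = R \geq 1$, then
\[
	w_{3j} \equiv 8 \varepsilon (j - \kappa) \pmod{2^{R+6}}.
\]
For large $j$ we also have $c_{3j} \equiv w_{3j} \pmod{2^{R+6}}$, and the theorem follows from \eqref{subsequence}.
\end{proof}

For each $R$, the integers $j$ with $\nu(j - \kappa) = R$ form a residue class modulo $2^{R+1}$, so Theorem~\ref{zero} applies to infinitely many $j$.

\subsection{Odd parts}

We can now disprove Conjecture~\ref{Shen conjecture}.

\begin{proof}[Proof of Theorem~\ref{main}]
Reduction modulo $4$ preserves automaticity, so we may take $s = 2$.
Suppose that $(\odd(t_m(n)) \bmod 4)_{n \geq 0}$ is $2$-automatic.
By Lemma~\ref{pumping}, $(\odd(t_m(n_j)) \bmod 4)_{j \geq 1}$ is eventually periodic.
Replacing the period by a multiple if necessary, write it as $2^R P$ with $R \geq 1$ and $P$ odd.

Choose a large $j$ with $\nu(j - \kappa) = R$, and let $j' = j + 2^{R+1} P$.
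Then $\nu(j' - \kappa) = R$ and
\[
	\odd(j' - \kappa) = \odd(j - \kappa) + 2P.
\]
By Theorem~\ref{zero}, $\odd(t_m(n_{j'})) \equiv \odd(t_m(n_j)) + 2 \pmod 4$.
This is a contradiction, since $j' - j$ is a multiple of the period.
\end{proof}

\begin{remark}
The failure is not caused by the sign of $t_m(n)$.
If we take $j' = j + 2^{R+2}P$ instead, the two odd parts differ by $4$ modulo $8$, so they are neither equal nor opposite modulo $8$.
Hence $(\odd(|t_m(n)|) \bmod 8)_{n \geq 0}$ is not $2$-automatic either.
\end{remark}

The conditions in \eqref{admissible} were chosen so that one computation modulo $16$ would cover the whole family, and we do not claim that they are necessary.

\begin{question}
For which $m$ does the conclusion of Conjecture~\ref{Shen conjecture} hold for all $s$?
Does it hold for all $m \leq 16$?
\end{question}

\subsection{Valuations}

Theorem~\ref{zero} also limits the formulas one can expect for $\nu(t_m(n))$.
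An integer sequence is \emph{$2$-regular} if its subsequences $(a_{2^e n + r})_{n \geq 0}$, for $e \geq 0$ and $0 \leq r < 2^e$, span a finitely generated $\Z$-module~\cite{ASregular}.
Such a sequence is $2$-automatic modulo every positive integer.
In the next statement, any integer values may be assigned to $\nu(t_m(n))$ at indices where $t_m(n) = 0$.

\begin{theorem}
If $m$ is admissible, then $(\nu(t_m(n)) \bmod 2)_{n \geq 0}$ is not $2$-automatic.
In particular, $(\nu(t_m(n)))_{n \geq 0}$ is not $2$-regular.
\end{theorem}

\begin{proof}
Otherwise $(\nu(t_m(n_j)) \bmod 2)_{j \geq 1}$ has an eventual period $2^R P$ with $R \geq 1$ and $P$ odd, by Lemma~\ref{pumping}.
By the Chinese remainder theorem, there are arbitrarily large multiples $j$ and $j'$ of $P$ with $\nu(j - \kappa) = R$ and $\nu(j' - \kappa) = R + 1$.
They are congruent modulo $2^R P$.
However, $\nu(t_m(n_j))$ and $\nu(t_m(n_{j'}))$ have opposite parities by Theorem~\ref{zero}.
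\end{proof}

Finally, the increasing pattern of valuations described in the introduction for $m = 2^e + 1$ fails for $e = 4$.

\begin{theorem}
There is no nondecreasing function $f$ such that $\nu(t_{17}(16n + 8)) = f(\nu(n+1))$ for all $n \geq 0$.
\end{theorem}

\begin{proof}
Suppose that $f$ satisfies this identity.
Taking $n + 1 = 2^{2k-2}$ gives
\[
	f(2k - 2) = \nu\big(t_{17}(2^{2k+2} - 8)\big) = 6k - 6 + \nu(c_k)
\]
for $k \geq 1$.
Let $j$ be large with $\nu(j - \kappa) = 4$.
Then $f(6j - 2) = 18j + 1$ by Theorem~\ref{zero}, whereas $f(6j) = 18j$ because $c_{3j+1}$ is odd.
\end{proof}

\end{document}
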